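\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\Chi{{\mathbb X}}
\def\lieg{{\mathfrak g}}
\def\liet{{\mathfrak t}}
\def\bangle#1{\langle #1 \rangle}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\Aut{\operatorname{Aut}}

\begin{document}

\title[Roots of varieties with torus action of complexity one]
{A short proof of the root theorem for varieties \\
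with torus action of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arzhantsev, Hausen, Herppich and Liendo showed that a nontoric
normal complete rational variety with a torus action of complexity
one has a linear algebraic automorphism group, and they computed its
roots. We give a short proof of this theorem which needs neither Cox
rings nor a classification of locally nilpotent derivations. The
inequalities describing the roots turn out to say that certain
logarithmic derivatives have exactly one pole.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Demazure~\cite{Dem}, the roots of the automorphism
group of a smooth complete toric variety are the integral solutions
of linear inequalities given by the rays of its fan. Arzhantsev,
Hausen, Herppich and Liendo~\cite{AHHL} found the analogue for a
normal complete rational variety $X$ of dimension $s+1$ on which a
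torus $T$ of dimension $s$ acts effectively. The rays are replaced
with the columns of an integral matrix $P$ with $r+s$ rows. The
solutions of the relevant inequalities are called {\em Demazure
$P$-roots\/}, and their last $s$ coordinates form a character
of~$T$, the {\em $\ZZ^s$-part\/}; see Definition~\ref{def:roots}.
The purpose of this note is to reprove the main result
of~\cite{AHHL}, Theorem~5.5 there; our precise statements are
Theorem~\ref{thm:main} and Corollary~\ref{cor:gen}.

\begin{introthm}
Let a torus $T$ act effectively and with complexity one on a normal
complete rational variety $X$ which is not toric. Then the group
$\Aut(X)$ is linear algebraic, $T$ is a maximal torus in it, and a
character of $T$ is a root of $\Aut(X)$ if and only if it is the
$\ZZ^s$-part of a Demazure $P$-root.
\end{introthm}

The original proof lifts automorphisms to the Cox ring, uses
finiteness and invariance theorems on good quotients, computes the
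dimensions of the homogeneous components of the Cox ring, classifies
its primitive homogeneous locally nilpotent derivations and singles
out those which descend to $X$. The classification has since been
extended~\cite{GaZa,Ra}, and the theorem is the starting point of
the study of $\KK^*$-surfaces in~\cite{HaHu}.

We work on $X$ itself and need none of these steps. In
Section~\ref{sec:div}, we read $P$ as a table of vanishing orders,
so that the conditions on a Demazure $P$-root become conditions on
pole divisors. In Section~\ref{sec:norm}, we observe that $T$ has
finite index in its normalizer, because an automorphism of the
quotient line $\PP_1$ with three fixed points is trivial. This
yields the assertions on $\Aut(X)$ and $T$. The roots are determined
in Section~\ref{sec:roots}. The main point is that a root subgroup
transversal to the $T$-orbits generates, together with $T$, a group
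with an open orbit $\KK \times T/F$, where $F$ is finite.
Logarithmic derivatives along the root subgroup have no poles
outside this orbit, and on the orbit their poles are evident. From
the literature we use Sumihiro's invariant affine covers~\cite{Su},
the existence of the automorphism group scheme~\cite{MaOo} and
textbook facts on algebraic groups~\cite{Mi}.

Several ingredients have predecessors. For toric varieties, finding
roots by means of homogeneous vector fields and controlling the
components by conjugacy of maximal tori go back to~\cite{Dem}; see
Liendo and Lucchini Arteche~\cite{LiLu} for a streamlined account.
The description of invariant divisors is that of~\cite{HaHe,HaSu}.
Vertical and horizontal additive group actions on affine varieties
of complexity one were classified by Liendo~\cite{Li}; in that
setting, the open orbit of a horizontal action and a toric open
subset attached to it appear in~\cite{LaLi,LaPe}. Ilten and
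S\"u\ss~\cite[Section~7.2]{IlSu} compute global vector fields in
complexity one from their description of equivariant vector bundles.
For projective $X$, linearity of $\Aut(X)$ is also a special case of
a theorem of Brion~\cite{Br}, proved with big line bundles. Our
proof does not rely on these classification or linearity results.

\tableofcontents

\section{Invariant divisors and Demazure $P$-roots}
\label{sec:div}

In this section we set up the matrix $P$ and express the Demazure
$P$-roots through pole divisors. Throughout, $\KK$ is algebraically
closed of characteristic zero, and $X$ is a normal complete rational
$\KK$-variety of dimension $s+1$ with an effective action of an
$s$-dimensional torus $T$.

Automorphisms act on $\KK(X)$ by $g \cdot f = f \circ g^{-1}$. A
function $f \in \KK(X)^*$ is {\em homogeneous of weight\/}
$\alpha \in \Chi(T)$ if $\tau \cdot f = \alpha(\tau) f$ for all
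$\tau \in T$. We write $(f)_\infty$ for the divisor of poles of $f$,
counted with multiplicities. Functions without poles are constant,
so every function of nonzero weight has a pole.

\begin{remark}
\label{rem:sumihiro}
By~\cite{Su}, a normal $T$-variety is covered by invariant affine
open sets $V$. The algebra $\mathcal{O}(V)$ and its invariant ideals
are spanned by homogeneous functions. In particular, every invariant
prime divisor $D$ is a zero of some homogeneous function. Moreover,
$D$ is determined by the orders $\ord_D(f)$ of the homogeneous
functions $f$: these tell us on which $V$ the valuation $\ord_D$ has
a center, and what the ideal of this center is.
\end{remark}

Since the action is effective, there are homogeneous functions
$t_1,\ldots,t_s$ whose weights form a basis of $\Chi(T)$. We use
this basis to identify $\Chi(T)$ with $\ZZ^s$. The open set where
all $t_\nu$ are invertible is equivariantly isomorphic to
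$T \times Y$, where $Y$ is the normal curve $t_1=\ldots=t_s=1$. By
L\"uroth's theorem, $Y$ is open in $\PP_1$. So we have a rational
map $\pi \colon X \dashrightarrow \PP_1$, defined in codimension
one, with $\KK(X)^T = \KK(\PP_1)$. A generator $z$ of this field is
called a {\em coordinate\/}; once $z$ is given, we identify $\PP_1$
with $\KK \cup \{\infty\}$. We have
$\KK(X) = \KK(z,t_1,\ldots,t_s)$, and the group of homogeneous
functions is generated by $\KK^*$, the $t_\nu$ and the $z-y$ with
$y \in \KK$.

Each {\em fiber\/} $\pi^*(y)$ is the pole divisor of a coordinate
and hence nonzero. We denote by $l_D$ the multiplicity of a
component $D$ in its fiber. A point $y \in \PP_1$ is
{\em special\/} if $\pi^*(y)$ is not a prime divisor, i.e., if it is
reducible or multiple. Only finitely many prime divisors miss
$T \times Y$. Thus there are finitely many special points, and
finitely many invariant prime divisors $E_1,\ldots,E_m$ dominating
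$\PP_1$. Nonzero invariant functions have order zero along
each~$E_k$.

\begin{construction}
\label{constr:P}
{\em Mark\/} distinct points $a_0,\ldots,a_r \in \PP_1$, where
$r \ge 1$, including all special ones. Write
$$
\pi^*(a_i) \ = \ l_{i1}D_{i1} + \ldots + l_{in_i}D_{in_i}
$$
and let $\Delta$ be the union of all $D_{ij}$ and $E_k$. Choose
functions $f_1,\ldots,f_r$ on $\PP_1$ with divisors $a_i-a_0$.
Multiplying the $t_\nu$ with powers of functions on $\PP_1$ having
divisor $y-a_0$, where $y$ is unmarked, we arrange that each
$\div(t_\nu)$ is supported on $\Delta$. Let $v_{ij}$ and $v_k$ in
$\ZZ^{r+s}$ list the orders of $f_1,\ldots,f_r,t_1,\ldots,t_s$ along
$D_{ij}$ and $E_k$ respectively. With
$l_i = (l_{i1},\ldots,l_{in_i})$, these columns form a matrix
$$
P \ = \
\left[
\begin{array}{ccccc}
-l_0 & l_1 & \ldots & 0 & 0 \\
\vdots & \vdots & \ddots & \vdots & \vdots \\
-l_0 & 0 & \ldots & l_r & 0 \\
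d_0 & d_1 & \ldots & d_r & d'
\end{array}
\right].
$$
Up to scalars, the homogeneous functions with divisor supported on
$\Delta$ are the monomials
$$
h^u \ := \
f_1^{u_1} \cdots f_r^{u_r} t_1^{u_{r+1}} \cdots t_s^{u_{r+s}},
\qquad u \in \ZZ^{r+s}.
$$
The function $h^u$ has weight $(u_{r+1},\ldots,u_{r+s})$, order
$\bangle{u,v_{ij}}$ along $D_{ij}$ and order $\bangle{u,v_k}$ along
$E_k$.
\end{construction}

\begin{remark}
\label{rem:cox}
This covers the matrices of~\cite{AHHL}. There, $X$ is built from a
Cox ring $R(A,P)$ whose generators $T_{ij}$, $S_k$ cut out distinct
invariant prime divisors $D_{ij}$, $E_k$. The rows of $P$ are the
exponent vectors of Laurent monomials of degree zero, that is, the
orders of rational functions on $X$. The first $r$ of these are the
$f_i = T_i^{l_i}/T_0^{l_0}$, where
$T_i^{l_i} = \prod_j T_{ij}^{l_{ij}}$. The last $s$ are coordinates
on the factor $T$ of
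$X \setminus \Delta \cong T \times (\PP_1 \setminus
\{a_0,\ldots,a_r\})$; see~\cite[Section~2]{HaHe}. The ring is
``minimally presented'' if $r \ge 2$ holds and all marked points are
special. We allow nonspecial marked points as well.
\end{remark}

\begin{definition}
\label{def:roots}
See~\cite[Definition~5.2]{AHHL}. Let $u \in \ZZ^{r+s}$.
\begin{enumerate}
\item
A pair $\kappa = (u,k_0)$ with $1 \le k_0 \le m$ is a {\em vertical
Demazure $P$-root\/} if $\bangle{u,v_{k_0}} = -1$ and $u$ is
nonnegative on all other columns of $P$.
\item
Let $i_0 \ne i_1$ lie in $\{0,\ldots,r\}$ and let
$C = (c_0,\ldots,c_r)$ with $1 \le c_i \le n_i$. Then
$\kappa = (u,i_0,i_1,C)$ is a {\em horizontal Demazure $P$-root\/}
if $\bangle{u,v_{i_1c_{i_1}}} = -1$, if for all $i \ne i_0,i_1$ we
have
$$
l_{ic_i} = 1,
\qquad
\bangle{u,v_{ic_i}} = 0,
\qquad
\bangle{u,v_{ij}} \ge l_{ij} \ \text{ for } j \ne c_i,
$$
and if $u$ is nonnegative on all remaining columns of $P$.
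\end{enumerate}
In both cases, the {\em $\ZZ^s$-part\/} of $\kappa$ is
$\alpha_\kappa := (u_{r+1},\ldots,u_{r+s})$, the weight of $h^u$.
\end{definition}

The vertical condition just says $(h^u)_\infty = E_{k_0}$. The
horizontal one has a similar meaning. For a homogeneous function $h$
and a coordinate $z$, set
$$
h_y \ := \ \frac{hz}{z-y}, \qquad y \in \KK.
$$
We call $(h,z)$ a {\em horizontal pair\/} if, for every $y \in \KK$,
the divisor $D(y) := (h_y)_\infty$ is prime and a component of
$\pi^*(y)$, and if $l_{D(y)} = 1$ for $y \ne 0$.

\begin{remark}
\label{rem:poles}
We have $\div(h_y) = \div(h) + \pi^*(0) - \pi^*(y)$. Hence, given
components $D(y)$ of $\pi^*(y)$ with $l_{D(y)} = 1$ for $y \ne 0$,
the equations $(h_y)_\infty = D(y)$ for all $y \in \KK$ are
equivalent to
\begin{equation}
\label{eq:orders}
(h)_\infty = D(0),
\qquad
\ord_{D(y)}(h) = 0,
\qquad
\ord_D(h) \ge l_D,
\end{equation}
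where $y$ runs through $\KK^*$ and $D$ through the components of
$\pi^*(y)$ other than $D(y)$. In particular, let $z$ have its zero
at $a_{i_1}$ and its pole at $a_{i_0}$. Then $(u,i_0,i_1,C)$ is a
horizontal Demazure $P$-root if and only if $(h^u,z)$ is a
horizontal pair with $D(a_i) = D_{ic_i}$ for all $i \ne i_0$.
\end{remark}

\begin{example}[The cubic surface with an $E_6$-singularity]
The running example of~\cite{AHHL} has the Cox ring relation
$T_{01}T_{02}^3 + T_{11}^3 + T_{21}^2$ and a horizontal Demazure
$P$-root with $i_0 = 1$ and $i_1 = 2$. The associated horizontal
pair is $h = T_{02}^3/T_{21}$ and $z = T_{21}^2/T_{11}^3$. The point
$a_0$ is $z=-1$, and $h_{-1} = -T_{21}/T_{01}$ has the pole divisor
$D_{01}$, as required.
\end{example}

\section{Vector fields and the normalizer of the torus}
\label{sec:norm}

Set $G := \Aut(X)$. The automorphism functor of a complete variety
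is represented by a group scheme locally of finite
type~\cite[Theorem~3.7]{MaOo}, which in characteristic zero is
smooth. Thus $G^0$ is an algebraic group; a priori it need not be
linear, and $G/G^0$ may be infinite. The Lie algebra $\lieg$ of $G$
consists of the global vector fields, i.e., the $\KK$-derivations of
$\KK(X)$ preserving $\mathcal{O}_X$, and the adjoint action is
conjugation. Let $\liet$ be the Lie algebra of $T$ and
$\lieg_\alpha \subseteq \lieg$ the weight space of
$\alpha \in \Chi(T)$. As in~\cite{AHHL}, the elements of
$\lieg_\alpha$ shift weights of functions by $\alpha$. The
{\em roots\/} are the $\alpha \ne 0$ with $\lieg_\alpha \ne 0$.

\begin{proposition}
\label{prop:group}
The variety $X$ is nontoric if and only if there are at least three
special points. In this case, $G$ is a linear algebraic group, $T$
is a maximal torus of $G$ and $\lieg_0 = \liet$ holds.
\end{proposition}

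We first provide the only local computation of the paper. For a
derivation $\partial$ and $f \in \KK(X)^*$, write
$\theta(f) := \partial(f)/f$, so that
$\theta(ff') = \theta(f) + \theta(f')$. We say that
$\partial \in \lieg$ {\em moves\/} a prime divisor $D$ if it does
not preserve the ideal of $D$. The vector fields not moving $D$ form
the Lie algebra of the stabilizer of $D$ in $G$.

\begin{lemma}
\label{lem:log}
Let $\partial$ be a $\KK$-derivation of $\KK(X)$.
\begin{enumerate}
\item
If $\partial \in \lieg$, then all poles of $\theta(f)$ are simple,
and they are precisely the components of $\div(f)$ moved by
$\partial$.
\item
If, for every homogeneous $f$, all poles of $\theta(f)$ are simple
and are components of $\div(f)$, then $\partial \in \lieg$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), write $f = \varepsilon p^e$ with a unit $\varepsilon$ and a
uniformizer $p$ of $\mathcal{O}_{X,D}$. Then
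$\theta(f) = \partial(\varepsilon)/\varepsilon + e\,\partial(p)/p$,
and $D$ is moved if and only if $p$ does not divide $\partial(p)$.
For~(2), let $V$ be an invariant affine open set. For homogeneous
$f \in \mathcal{O}(V)$, the function $\partial(f) = f\theta(f)$ has
no poles on the normal variety $V$ and so is regular there. Now use
Remark~\ref{rem:sumihiro}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Assume that there are at least three special points, and mark
exactly these. The normalizer $N$ of $T$ in $G$ preserves
$\KK(X)^T$. So it acts on $\PP_1$, compatibly with $\pi$, and
permutes the finitely many components of $\Delta$. Suppose that
$g \in N$ stabilizes all of them. Then $g$ fixes $a_0,a_1,a_2$ and
hence acts trivially on $\KK(X)^T$. It also fixes each
$\div(t_\nu)$ and hence multiplies $t_\nu$ by a constant. Thus $g$
acts on $\KK(X)$ like an element of $T$, which means $g \in T$. We
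conclude that $N/T$ is finite.

It follows that $T$ is a maximal torus and that $\lieg_0$, the Lie
algebra of its centralizer, equals $\liet$. The kernel of the
adjoint representation of $G^0$ is the center of $G^0$. It lies in
$N$ and therefore is affine. So $G^0$ is affine, being an extension
of affine algebraic groups. As the maximal tori of $G^0$ are
conjugate, we have $G = G^0N$. Hence $G/G^0$ is finite and $G$ is
linear algebraic. Its maximal tori have dimension $s$, so $X$ is not
toric.

Now assume that there are at most two special points. Take $r=1$ and
$z = f_1$ in Construction~\ref{constr:P}. Let $S \subseteq G$ be the
unit component of the common stabilizer of the components of
$\Delta$. It multiplies $z,t_1,\ldots,t_s$ by constants and hence is
a torus; it contains $T$. The derivation with $\partial(z) = z$ and
$\partial(t_\nu) = 0$ satisfies
$$
\theta(f) \ \in \
\KK + \sum_{y \in \KK^*} \ord_{\pi^*(y)}(f) \, \frac{z}{z-y}
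$$
for all homogeneous $f$, as one sees on the generators $t_\nu$ and
$z-y$. By Lemma~\ref{lem:log} and Remark~\ref{rem:sumihiro}, it lies
in $\lieg$ and moves no component of $\Delta$. Since
$\partial \notin \liet$, we obtain $\dim(S) = s+1$, and $X$ is
toric.
\end{proof}

\section{The roots}
\label{sec:roots}

From now on $X$ is nontoric and $P$ is any matrix from
Construction~\ref{constr:P}. By Proposition~\ref{prop:group}, we
have $r \ge 2$. We write down a vector field for each Demazure
$P$-root and show that these fields span the root spaces.

\begin{construction}
\label{constr:field}
Let $\kappa$ be a Demazure $P$-root with linear form $u$, and set
$h := h^u$. In the horizontal case, let $(h,z)$ be the associated
horizontal pair. There is a unique derivation $\partial_\kappa$ of
$\KK(X)$ such that, for all homogeneous $f$,
\begin{equation}
\label{eq:field}
\frac{\partial_\kappa(f)}{f}
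\ = \
\begin{cases}
\ord_{E_{k_0}}(f) \, h,
& \kappa = (u,k_0),
\\[1ex]
\displaystyle
\sum_{y \in \KK} \frac{\ord_{D(y)}(f)}{l_{D(y)}} \, h_y,
& \kappa = (u,i_0,i_1,C).
\end{cases}
\end{equation}
It vanishes on $\KK(X)^T$ in the first case and satisfies
$\partial_\kappa(z) = hz$ in the second. We have
$0 \ne \partial_\kappa \in \lieg_{\alpha_\kappa}$ and
$\alpha_\kappa \ne 0$.
\end{construction}

\begin{proof}
In the vertical case, let $z$ be any coordinate. Define
$\partial_\kappa$ by imposing~\eqref{eq:field} on
$z,t_1,\ldots,t_s$. This gives $\partial_\kappa(z) = 0$ or
$\partial_\kappa(z) = hz$ respectively. So, for $f = z-y$, both
sides of~\eqref{eq:field} equal $0$ in the first case and $h_y$ in
the second. Both sides turn products into sums, and
thus~\eqref{eq:field} holds for all homogeneous $f$.

Each summand on the right is $\ord_D(f)$ times a function of weight
$\alpha_\kappa$ with pole divisor $D$. Lemma~\ref{lem:log}~(2) gives
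$\partial_\kappa \in \lieg_{\alpha_\kappa}$. For $f = h^{-1}$,
respectively $f = z$, the quotient $\partial_\kappa(f)/f = h$ is not
constant. Hence $\partial_\kappa$ does not lie in $\liet = \lieg_0$,
and both $\partial_\kappa$ and $\alpha_\kappa$ are nonzero.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $X$ be a nontoric normal complete rational variety with an
effective action of a torus $T$ of complexity one, and let $P$ be as
in Construction~\ref{constr:P}.
\begin{enumerate}
\item
The group $\Aut(X)$ is linear algebraic and $T$ is a maximal torus
in it.
\item
For $\alpha \ne 0$, the space $\lieg_\alpha$ is spanned by the
$\partial_\kappa$ with $\alpha_\kappa = \alpha$. The set of roots of
$\Aut(X)$ equals the set of $\ZZ^s$-parts of Demazure $P$-roots.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas, one for each type of vector field.

\begin{lemma}
\label{lem:vert}
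Let $\alpha \ne 0$ and let $\partial \in \lieg_\alpha$ vanish on
$\KK(X)^T$. Then $\partial$ is a linear combination of fields
$\partial_\kappa$ with $\kappa$ vertical and
$\alpha_\kappa = \alpha$.
\end{lemma}

\begin{proof}
We may assume that some $q := \theta(t_\nu)$ is nonzero. Having
weight $\alpha$, it has a pole $E$. By Lemma~\ref{lem:log}~(1), this
pole is simple and $\partial$ moves $E$. By the same lemma,
$\partial$ moves no component of a fiber, because $\theta$ vanishes
on invariant functions. So $E = E_{k_0}$ for some $k_0$.

The functions of weight $\alpha$ are invariant multiples of $q$, so
all of them have a pole along $E$. For homogeneous $f$, the function
$fq^{\ord_E(f)}$ has order zero along $E$. Its image under $\theta$
has no pole along $E$ and is zero or of weight $\alpha$; hence it is
zero. This means
$$
\theta(f) \ = \ \ord_E(f) \, h,
\qquad \text{where } h := -\theta(q).
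$$
Taking $f = t_\nu$, we see that $h$ is a nonzero scalar multiple of
$q$. Since $h$ does not depend on the choice of $E$, the formula and
Remark~\ref{rem:sumihiro} show that $E$ is the only pole of $q$.
Thus $(h)_\infty = E_{k_0}$.

It remains to expand $h$ into monomials. Take $z = f_1$ and let $p$
be the product of the $(z-y)^{e_y}$ over all unmarked $y$, where
$e_y \ge 0$ is the order of $h$ along $\pi^*(y)$. Then $h$ is a
linear combination of the functions $z^jh/p$ with
$0 \le j \le \deg(p)$. Their divisors are supported on $\Delta$, and
their pole divisor is $E_{k_0}$, because $z^j/p$ is regular at all
marked points. So, up to scalars, they are of the form $h^u$ with
vertical Demazure $P$-roots $(u,k_0)$.
\end{proof}

\begin{lemma}
\label{lem:hor}
Let $\alpha \ne 0$ and let $\partial \in \lieg_\alpha$ be nonzero on
$\KK(X)^T$. Then there is a coordinate $z$ such that $(\theta(z),z)$
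is a horizontal pair.
\end{lemma}

\begin{proof}
In a faithful representation of $G$, the element $\partial$ shifts
the $T$-weights by $\alpha$ and hence is nilpotent. So
$U := \exp(\KK\partial) \cong \GG_a$ is a subgroup on which $T$ acts
by conjugation through $\alpha$. The group $B := U \rtimes T$ has
dimension $s+1$. As $\partial$ is transversal to the general
$T$-orbit, $B$ has an open orbit $O \cong B/F$ in $X$, and $F$ is
finite. The group $F$ acts by affine maps on the line
$B/T \cong \KK$ and fixes the barycenter of any of its orbits. After
a change of base point we therefore have $F \subseteq T$, and thus
$$
O \ = \ \KK \times T/F,
\qquad
\partial \ = \ \frac{\partial}{\partial x},
\qquad
\sigma \cdot (x,\tau F) \ = \ (\alpha(\sigma)x,\sigma\tau F)
\ \text{ for } \sigma \in T.
$$
Let $l$ be the order of $\alpha(F) \subseteq \KK^*$ and consider the
$T$-invariant function
$$
z \colon O \ \to \ \KK,
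\qquad
(x,\tau F) \ \mapsto \ x^l \alpha(\tau)^{-l}.
$$
Every $T$-orbit in $O$ meets the line $\KK \times \{F\}$ in one
orbit of the group of $l$-th roots of unity, and on this line $z$
equals $x^l$. Consequently, $z$ is a coordinate and its fibers in
$O$ are the $T$-orbits. Let $D(y)$ be the closure of the fiber over
$y \in \KK$; this is a prime divisor. We have $\partial(z) = lz/x$,
which does not vanish where $z \ne 0$. Hence $l_{D(y)} = 1$ for
$y \ne 0$.

Set $h := \theta(z) = l/x$. Then $h_y = lz/(x(z-y))$ has the pole
divisor $D(y)$ on $O$. A prime divisor missing $O$ is a component of
$X \setminus O$. It is stable under the connected group $B$ and so
is not moved by $\partial$. By Lemma~\ref{lem:log}~(1), it is not a
pole of $h_y = \theta(z-y)$. Thus $(h_y)_\infty = D(y)$ holds
on~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is part of Proposition~\ref{prop:group}, and
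Construction~\ref{constr:field} shows that every $\alpha_\kappa$ is
a root. Let $\partial \in \lieg_\alpha$ with $\alpha \ne 0$. By
Lemma~\ref{lem:vert}, it is enough to find a linear combination of
fields $\partial_\kappa$ with $\alpha_\kappa = \alpha$ that agrees
with $\partial$ on some coordinate. We may assume that $\partial$ is
nonzero on $\KK(X)^T$. Lemma~\ref{lem:hor} gives a horizontal pair
$(h,z)$ with $\partial(z) = hz$; note that $h$ has weight $\alpha$.
All that is left is to match $0$ and $\infty$ with marked points.

If $0$ is unmarked, then $l_{D(0)} = 1$, and we may replace $(h,z)$
with the horizontal pair $(h_y,z-y)$ for a marked $y \in \KK$. So
assume $0 = a_{i_1}$. Choose $C$ such that $D_{ic_i} = D(a_i)$
whenever $a_i \ne \infty$. By~\eqref{eq:orders}, the function $h$
has order zero along $\pi^*(y)$ for all unmarked $y \in \KK$.

Suppose that $\infty$ is a marked point $a_{i_0}$. Then $\div(h)$ is
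supported on $\Delta$, and after scaling $\partial$ we have
$h = h^u$. By Remark~\ref{rem:poles}, the tuple
$\kappa = (u,i_0,i_1,C)$ is a Demazure $P$-root, and
$\partial_\kappa(z) = hz = \partial(z)$.

Suppose that $\infty$ is unmarked. Then $h$ has order zero along the
prime divisor $\pi^*(\infty)$ too, since otherwise $hz$ would be a
function of weight $\alpha$ without poles. So again we may assume
$h = h^u$. By~\eqref{eq:orders}, the tuple $\kappa = (u,i_0,i_1,C)$
satisfies Definition~\ref{def:roots} for every $i_0 \ne i_1$. Its
associated coordinate is $z' = z/(z-b)$ with $b := z(a_{i_0})$, and
$\partial_\kappa(z') = hz'$ translates into
$b\,\partial_\kappa(z) = (b-z)hz$. Because of $r \ge 2$, there are
two different choices for $i_0$. They give $\kappa,\kappa'$ and
$b \ne b'$ with
\[
(b\,\partial_\kappa - b'\partial_{\kappa'})(z)
\ = \ (b-b')\,hz
\ = \ (b-b')\,\partial(z).
\qedhere
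\]
\end{proof}

We also recover the supplement~\cite[Corollary~5.11]{AHHL} on root
subgroups.

\begin{corollary}
\label{cor:gen}
Each Demazure $P$-root $\kappa$ gives a subgroup
$U_\kappa := \exp(\KK\partial_\kappa) \cong \GG_a$ of $\Aut(X)$
normalized by $T$. The general orbit of $U_\kappa$ lies in a
$T$-orbit closure if and only if $\kappa$ is vertical. Together with
$T$, the groups $U_\kappa$ generate $\Aut(X)^0$.
\end{corollary}

\begin{proof}
The first statement follows from $\alpha_\kappa \ne 0$ as at the
beginning of the proof of Lemma~\ref{lem:hor}. The general fiber of
$\pi$ is a $T$-orbit closure, and $\partial_\kappa$ vanishes on
$\KK(X)^T$ exactly for vertical $\kappa$; this gives the second one.
Finally, $T$ and the $U_\kappa$ generate a closed connected
subgroup. Its Lie algebra contains $\liet = \lieg_0$ and all
$\partial_\kappa$, and hence equals $\lieg$.
\end{proof}

\begin{remark}
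In the setting of Remark~\ref{rem:cox}, consider the derivation
$\delta_\kappa$ of the Cox ring from~\cite[Construction~5.7]{AHHL}.
In the vertical case it multiplies $S_{k_0}$ by $h^u$. In the
horizontal case it multiplies $T_{ic_i}$ by
$l_{i_1c_{i_1}}h_{a_i}/l_{ic_i}$ for $i \ne i_0$. It kills all other
generators. Comparing with~\eqref{eq:field} on the $f_i$ and
$t_\nu$, we see that it induces a nonzero scalar multiple of
$\partial_\kappa$ on $\KK(X)$. So the $U_\kappa$ are the root
subgroups constructed in~\cite{AHHL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHHL}
I.~Arzhantsev, J.~Hausen, E.~Herppich, A.~Liendo:
The automorphism group of a variety with torus action of complexity
one. Mosc. Math. J. 14 (2014), 429--471; arXiv:1202.4568.

\bibitem{Br}
M.~Brion:
Some automorphism groups are linear algebraic. arXiv:1912.06985.

\bibitem{Dem}
M.~Demazure:
Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona.
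Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

\bibitem{GaZa}
S.~Gaifullin, Yu.~Zaitseva:
On homogeneous locally nilpotent derivations of trinomial algebras.
arXiv:1810.11839.

\bibitem{HaHe}
J.~Hausen, E.~Herppich:
Factorially graded rings of complexity one. arXiv:1005.4194.

\bibitem{HaHu}
J.~Hausen, T.~Hummel:
The automorphism group of a rational projective $\KK^*$-surface.
arXiv:2010.06414.

\bibitem{HaSu}
J.~Hausen, H.~S\"u\ss:
The Cox ring of an algebraic variety with torus action.
Adv. Math. 225 (2010), 977--1012.

\bibitem{IlSu}
N.~Ilten, H.~S\"u\ss:
Equivariant vector bundles on $T$-varieties. arXiv:1305.0024.

\bibitem{LaLi}
K.~Langlois, A.~Liendo:
Additive group actions on affine $T$-varieties of complexity one in
arbitrary characteristic. arXiv:1408.1373.

\bibitem{LaPe}
K.~Langlois, A.~Perepechko:
Demazure roots and spherical varieties: the example of horizontal
${\rm SL}_2$-actions. arXiv:1406.5744.

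\bibitem{Li}
A.~Liendo:
Affine $T$-varieties of complexity one and locally nilpotent
derivations. arXiv:0812.0802.

\bibitem{LiLu}
A.~Liendo, G.~Lucchini Arteche:
Automorphisms of products of toric varieties. arXiv:2101.03600.

\bibitem{MaOo}
H.~Matsumura, F.~Oort:
Representability of group functors, and automorphisms of algebraic
schemes. Invent. Math. 4 (1967), 1--25.

\bibitem{Mi}
J.~S.~Milne:
Algebraic groups. Cambridge University Press, 2017.

\bibitem{Ra}
K.~Rassolov:
Homogeneous locally nilpotent derivations on trinomial varieties.
arXiv:2509.08491.

\bibitem{Su}
H.~Sumihiro:
Equivariant completion. J. Math. Kyoto Univ. 14 (1974), 1--28.

\end{thebibliography}

\end{document}
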